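\documentclass[nofootinbib,amsmath,amssymb,amsfonts,aps,prd,eqsecnum]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{On the covariant fractal dimension of turbulent black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fractal dimension of a turbulent black brane horizon covariantly, by covering a spatial section with balls of spacetime geodesics as proposed in~\cite{WS}. Existing estimates, $D\approx2.58$ to $2.65$, come from the graph of a radial coordinate. We prove that the covariant value is $D=2$ for any non-degenerate, slowly varying horizon whose ingoing light sheets converge. A section of area $A$ requires $2A/(3\sqrt3\,\epsilon^2)$ balls of radius $\epsilon$, with a controlled error, for $\epsilon$ small compared with the box and with the inverse of the largest gradient. For balls built from near-horizon geodesics, the upper bound on $D$ drops from $3$ to $2$ over arbitrarily wide scaling ranges. The turbulence appears instead in the difference between the intrinsic and spacetime distances of two horizon points, which we express as an integral of the horizon's second fundamental form. In the incompressible limit this difference determines every longitudinal velocity increment of the dual fluid. Its root mean square grows as the $4/3$ power of the separation for $E(k)\sim k^{-5/3}$, and as the $3/2$ power for $E(k)\sim k^{-2}$.
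\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Black branes in asymptotically anti-de Sitter (AdS) spacetime can be turbulent. This was anticipated from the fluid-gravity duality~\cite{BHMR,Carrasco} and then observed in solutions of Einstein's equations~\cite{ACL}. It has been suggested that the horizon of such a brane is a fractal~\cite{EFO,ACL}, and the value $D=3+1/3$ was proposed in~\cite{ACL} for its two-dimensional spatial sections.

In~\cite{WS} it was pointed out that this value violates the bound $D\le3$. Applying a madogram estimator to the horizon radius of an ideal-fluid metric gave instead $D=2.584(1)$ and $D=2.645(4)$, for energy spectra $k^{-2}$ and $k^{-5/3}$ respectively. More recently, Du, Tian and Zhang~\cite{DTZ} applied the same estimator in a fully nonlinear evolution and obtained $D=2.65\pm0.02$. Neither measurement is covariant, as both works note. A covariant prescription using spacetime geodesic balls was described in~\cite{WS} but not carried out, and~\cite{DTZ} lists the covariant problem as open.

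In this work we carry out that prescription analytically. Sec.~\ref{sec:background} reviews it and states our assumptions. Sec.~\ref{sec:criticism} examines what the madogram measures and tests the assumptions on boosted branes. Sec.~\ref{sec:results} presents the results, namely that $D=2$ and that the turbulent scaling is carried by a correction to the distance function. The proofs are in Sec.~\ref{sec:construction}. They use only the geodesic equation, so they apply with any driving matter and involve no truncation of the metric.

\section{Background}\label{sec:background}

We set the AdS radius and the typical horizon radius to $1$. At ideal order the metric dual to a fluid with velocity $u^a$ is
\begin{equation}
ds^2=-2u_a dx^a dr-\Big(r^2-\frac{r_+^3}{r}\Big)u_au_b dx^adx^b+r^2(\eta_{ab}+u_au_b)dx^adx^b ,\label{eq:ideal}
\end{equation}
where $r_+=4\pi T/3$. The madogram method~\cite{GSP} fits $\langle|r_+(x+\Delta x)-r_+(x)|\rangle$ to $|\Delta x|^{3-D}$.

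In the covariant prescription, the ball of radius $\epsilon$ about a point $p$ of a horizon section $S$ consists of the points of $S$ joined to $p$ by a spacelike geodesic of the spacetime of length at most $\epsilon$. Let $N(\epsilon)$ be the least number of balls, centered on $S$, that cover $S$. A physical horizon is smooth at small scales, so the quantity of interest is the slope over a finite range,
\begin{equation}
D(\epsilon_1,\epsilon_2)=\frac{\ln[N(\epsilon_1)/N(\epsilon_2)]}{\ln(\epsilon_2/\epsilon_1)},\qquad \epsilon_1<\epsilon_2 .
\end{equation}

Let the event horizon $H$ be a smooth null hypersurface with coordinates $y^a=(t,x^1,x^2)$, where $t\in\mathbb R$ and the $x^i$ have period $L_{\rm box}$. Let $S$ be the section $t=0$. Extend the coordinates along the ingoing null geodesics orthogonal to the sections, with affine parameter $\rho$ increasing outward. In these Gaussian null coordinates the exact metric is
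\begin{equation}
g=2\,dt\,d\rho+G_{ab}(\rho,y)\,dy^ady^b,\qquad
G=-F\,dt^2+\gamma_{ij}(dx^i-\beta^idt)(dx^j-\beta^jdt),\label{eq:gnc}
\end{equation}
with $F=0$ on $H=\{\rho=0\}$. Define $n=\partial_t+\beta^i\partial_i$ and $Q=\tfrac12\partial_\rho G$. On $H$, the vector $n$ is the generator, $\kappa=-Q(n,n)$ is the surface gravity, and the restriction $\chi$ of $Q$ to a section is the second fundamental form of the ingoing light sheet. The second fundamental form of the horizon, whose trace-free part is the shear, is
\begin{equation}
K_{ij}=\tfrac12\big(\partial_t\gamma_{ij}+\beta^k\partial_k\gamma_{ij}+\gamma_{kj}\partial_i\beta^k+\gamma_{ik}\partial_j\beta^k\big)\big|_{\rho=0}.
\end{equation}

We assume that $G$ is smooth and that there are numbers $\Lambda\ge1$ and $\delta$ such that, for $|\rho|\le1/\Lambda$:
\begin{itemize}
\item[(H1)] the components of $G$, $\partial_\rho G$ and $\partial_\rho^2G$ are bounded by $\Lambda$, and the eigenvalues of $\gamma$ are at least $1/\Lambda$;
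\item[(H2)] on $H$, $\kappa\ge1/\Lambda$ and $\chi\ge\gamma/\Lambda$;
\item[(H3)] the components of $\partial_aG$ and $\partial_a\partial_\rho G$ are bounded by $\delta$.
\end{itemize}
Smallness of $\delta$ is the usual condition for hydrodynamics, and resembles the conditions defining slowly evolving horizons~\cite{BF}. It places no limit on the Reynolds number.

Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and depend only on $\Lambda$. So do the small thresholds $\rho_0$, $\delta_0$ and $\eta_0$, of which $\rho_0$ is chosen first.

\section{Critical examination}\label{sec:criticism}

The madogram estimates the dimension of a graph in Euclidean space. In Eq.~\eqref{eq:ideal}, however, the vertical direction $\partial_r$ is null, so a difference of heights is not a length. Moreover, the shift $r\to r+\phi(x^a)$ preserves the ingoing form of the metric and turns the graph of $r_+$ into that of any smooth function we choose. Characteristic codes routinely use this freedom to hold the horizon at constant radius~\cite{CY,TPZ}. The numbers in~\cite{WS} and~\cite{DTZ} are meaningful as scaling exponents of the temperature and of an areal radius, but they need not be covering dimensions. Even in Euclidean space the two notions differ for a graph of small slope~\cite{Mandelbrot}.

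The intrinsic geometry of $S$ is easily dealt with. Up to gradients, Eq.~\eqref{eq:ideal} gives $\gamma_{ij}=r_+^2(\delta_{ij}+u_iu_j)$. This lies between two constant multiples of the flat metric however rough the flow is, so intrinsic balls give dimension $2$.

That observation does not settle the covariant prescription. Spacelike geodesics do not minimize length, and nearly null curves of arbitrarily small length join any two nearby points of $S$. Neither the existence of a connecting geodesic nor a lower bound on its length is therefore automatic. As we will see, a long connecting geodesic does not even stay near $S$. It descends into the past by a time proportional to its length.

\subsection{Testing the assumptions on boosted branes}\label{sec:test}

Take $u^a$ and $r_+$ constant, so that $\delta=0$, and let $(t',x')$ be rest-frame coordinates. A geodesic tangent to $H$ stays in $H$ and obeys $\ddot x'=0$ and $\ddot t'=r_+(|\dot x'|^2-\frac32\dot t'^2)$. If the fluid has velocity $v$ and Lorentz factor $\Gamma$ relative to the slicing, then $t=\Gamma(t'+v\cdot x')$ on $H$. The $\rho$-component of the Euler-Lagrange equations for Eq.~\eqref{eq:gnc} is $\ddot t=Q(\dot y,\dot y)$, so
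\begin{equation}
Q=\Gamma r_+\big(|dx'|^2-\tfrac32dt'^2\big)\quad\text{on }H .\label{eq:Qbrane}
\end{equation}
On a section $dt'=-v\cdot dx'$ and $\gamma=r_+^2|dx'|^2$. Therefore
\begin{equation}
\kappa=\frac{3r_+}{2\Gamma},\qquad \chi\ge\frac{\Gamma}{r_+}\Big(1-\frac32v^2\Big)\gamma ,
\end{equation}
and (H2) holds when $|v|$ stays below $\sqrt{2/3}$. This exceeds the sound speed $1/\sqrt2$.

In the regime of the fluid-gravity duality the metric is locally a boosted brane up to gradient corrections, and the horizon is smooth~\cite{BHMR,Entropy}. Our assumptions thus describe all subsonic flows in that regime, provided the forcing is smooth in time. They also allow slowly varying tilts of the slicing that respect the same bound on the relative velocity.

\section{Results}\label{sec:results}

Let $U=\{|\rho|\le\rho_0\}$ be a collar of the horizon. For $p\ne q$ in $S$, let $\sigma(p,q)$ be the infimum of the lengths of spacelike geodesics in $U$ joining them, with $\sigma=\infty$ if there are none and $\sigma(p,p)=0$. The balls are $\{q:\sigma(p,q)\le\epsilon\}$. Theorem 3 below removes the restriction to $U$ for slow flows.

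We write $d$ for the intrinsic distance on $S$ and $A$ for the area of $S$. The function $\sigma$ need not obey the triangle inequality, so we also consider the metric it generates, $\sigma_*(p,q)=\inf\sum_k\sigma(p_k,p_{k+1})$, where the infimum is over finite chains in $S$ from $p$ to $q$.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H1)--(H3) with $\delta\le\delta_0$.}
\begin{itemize}
\item[(i)] \emph{For every $\epsilon>0$, $N(\epsilon)\ge cA/\epsilon^2$.}
\item[(ii)] \emph{If $\delta\epsilon\le\eta_0$ and $\epsilon\le\eta_0L_{\rm box}$, then}
\begin{equation}
N(\epsilon)=\frac{2A}{3\sqrt3\,\epsilon^2}\Big[1+O\big(\sqrt{\delta\epsilon}+\epsilon/L_{\rm box}\big)\Big].\label{eq:count}
\end{equation}
\item[(iii)] \emph{At all separations, $c\,d\le\sigma_*\le d$.}
\end{itemize}

If $\epsilon_2$ lies in the range of part (ii), it follows that
\begin{equation}
|D(\epsilon_1,\epsilon_2)-2|\le C\,\frac{\sqrt{\delta\epsilon_2}+\epsilon_2/L_{\rm box}}{\ln(\epsilon_2/\epsilon_1)} .\label{eq:Dsharp}
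\end{equation}
If only $\epsilon_1$ lies in that range, parts (i) and (ii) still give
\begin{equation}
D(\epsilon_1,\epsilon_2)\le2+\frac{C}{\ln(\epsilon_2/\epsilon_1)}\qquad\text{for every }\epsilon_2>\epsilon_1 .\label{eq:Dupper}
\end{equation}
With the balls of $\sigma_*$, part (iii) gives $|D-2|\le C/\ln(\epsilon_2/\epsilon_1)$ for all $\epsilon_1<\epsilon_2\le L_{\rm box}$.

In an inverse cascade $\epsilon_1$ is the forcing scale, and $\delta\epsilon_1$ is roughly the velocity difference across that scale. Eq.~\eqref{eq:Dupper} then excludes any fixed $D>2$ over a sufficiently wide inertial range, whatever the energy spectrum. The theorem holds for every slicing that satisfies the hypotheses, so the value $2$ does not depend on a choice among them.

\subsection{The distance between two horizon points}

We now work on the universal cover of $S$. Given $p$, make a linear change of $x$, involving $t$, such that $p$ is the origin and $\gamma_{ij}=\delta_{ij}$, $\beta=0$ at $p$. This preserves the form of Eq.~\eqref{eq:gnc} and changes the hypotheses only by constant factors. Write $x(q)=\ell e$ with $|e|=1$, and set
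\begin{equation}
R(w)=Q_p(w\partial_t+e,\,w\partial_t+e)=\chi_e+bw-\kappa w^2,\label{eq:R}
\end{equation}
where $\chi_e=\chi(e,e)$, $b=2Q(n,e)$ and $\kappa$ are evaluated at $p$.

Let $t=-\Theta(s)$ solve $\ddot t=R(\dot t)$ with $t(0)=t(\ell)=0$. This equation is linear in $e^{\kappa t}$, and its unique solution is
\begin{equation}
e^{-\kappa\Theta(s)}=\frac{(1-e^{m_-\ell})e^{m_+s}+(e^{m_+\ell}-1)e^{m_-s}}{e^{m_+\ell}-e^{m_-\ell}},\qquad
m_\pm=\frac{b\pm\sqrt{b^2+4\kappa\chi_e}}{2}.\label{eq:Theta}
\end{equation}
The right side is convex in $s$, so $\Theta\ge0$. For $\ell\ge1$ the profile is a rounded triangle,
\begin{equation}
\kappa\,\Theta(s)=\min\{|m_-|s,\;m_+(\ell-s)\}+O(1).\label{eq:triangle}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (H1)--(H3) with $\delta\le\delta_0$, and let $\delta\ell\le\eta_0$. Then a spacelike geodesic in $U$ joins $p$ to $q$, and}
\begin{equation}
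d(p,q)-\sigma(p,q)=\int_0^\ell ds\int_{-\Theta(s)}^0dt\;K_{ij}(t,se)\,e^ie^j+O(\delta^2\ell^3).\label{eq:defect}
\end{equation}

As a check, for small $\ell$ we have $\Theta\approx\chi_es(\ell-s)/2$, and the integral is $K(e,e)\chi_e\ell^3/12$. This is the familiar difference $|k|^2\ell^3/24$ between arc and chord, since the curvature vector of a geodesic of $S$ has $|k|^2=2K(e,e)\chi_e$. Eq.~\eqref{eq:defect} remains valid for $\ell\gg1$, where a short-distance expansion does not apply.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that the coordinates extend to all $r=1+\rho\ge1/2$, with}
\begin{equation}
G=-(r^2-r^{-1})\,dt^2+r^2|dx|^2+h,\qquad |h|\le\mu r^2,\quad|\partial_rh|\le\mu r,\quad|\partial_ah|\le\delta r^2 .\label{eq:nearrest}
\end{equation}
\emph{If $\mu+\delta+\delta L$ is sufficiently small, every spacelike geodesic of length $L$ in $r\ge1/2$ with both ends on $S$ lies in $U$.}
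\medskip

For a slow flow $\mu$ is of the order of the Mach number. Eqs.~\eqref{eq:count}, \eqref{eq:Dsharp} and~\eqref{eq:defect} then hold with geodesics allowed everywhere from $r=1/2$, inside the horizon, out to the AdS boundary.

\subsection{The incompressible limit}

Consider a family of branes with fluid velocity $v=MV(M^2t,Mx)$ and $r_+=1+O(M^2)$, where $M\to0$. Here $V$ is a fixed smooth periodic solution of the forced incompressible Navier-Stokes equations, with bounded derivatives and at any Reynolds number. In this standard limit~\cite{BMW,EFO} the horizon shear is the strain of the fluid. Precisely, we assume that $\Lambda$ is fixed, that $\delta=O(M^2)$, and that uniformly on $H$
\begin{equation}
\gamma_{ij}=\delta_{ij}+O(M),\quad\beta=O(M),\quad Q=|dx|^2-\tfrac32dt^2+O(M),\quad K_{ij}=M^2\partial_{(i}V_{j)}+O(M^3).
\end{equation}
In this subsection the constants may depend on $V$. Since $L_{\rm box}\propto1/M$, we have $\delta L_{\rm box}=O(M)$. The condition $\delta\epsilon\le\eta_0$ therefore holds at every scale in the box.

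Place $p$ and $q$ at $x=(x_0\mp ze/2)/M$. The error in Eq.~\eqref{eq:defect} is $O(M)$, and Eq.~\eqref{eq:triangle} gives $\Theta=\sqrt{2/3}\,\min(s,\ell-s)+O(1)$. Over the triangle, the time argument of $V$ changes only by $O(M)$. The limit $Z=\lim_{M\to0}(d-\sigma)$ is thus the integral of $\partial_e(e\cdot V)$ against $\sqrt{2/3}\,\min(u,z-u)$, where $u\in[0,z]$ runs along the segment. Integrating by parts,
\begin{equation}
Z(z)=\frac1{\sqrt6}\int_0^z\Delta V(u)\,du,\qquad
\Delta V(u)=e\cdot\big[V(0,x_0+\tfrac12ue)-V(0,x_0-\tfrac12ue)\big].\label{eq:Z}
\end{equation}
Hence $\sqrt6\,\partial_zZ$ is exactly the longitudinal velocity increment, and its moments are the structure functions. In~\cite{EFO} these were identified with correlators of components of the horizon normal. Eq.~\eqref{eq:Z} obtains them from two scalar distances.

Now take a homogeneous isotropic ensemble with $S_2(u)=\langle\Delta V(u)^2\rangle$. By Eq.~\eqref{eq:Z}, $Z=\sqrt{2/3}\int_0^z\psi\,(e\cdot V)\,du$, where $\psi=-1$ on the first half of the segment and $\psi=+1$ on the second. Since $\psi$ has zero mean,
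\begin{equation}
\langle Z^2\rangle=-\frac13\iint\psi(u)\psi(u')S_2(|u-u'|)\,du\,du'=\frac23\big[\Phi(z)-4\Phi(z/2)\big],\qquad\Phi(z)=\int_0^z(z-u)S_2(u)\,du .
\end{equation}
An inertial range with $E(k)\sim k^{-\nu}$, $1<\nu<3$, corresponds to $S_2=C_2u^{\nu-1}$. For this power law,
\begin{equation}
\langle Z^2\rangle=\frac{2\,(1-2^{1-\nu})}{3\nu(\nu+1)}\,C_2\,z^{\nu+1}.
\end{equation}
The two spectra studied in~\cite{WS} give $Z_{\rm rms}\propto z^{4/3}$ for $\nu=5/3$ and $Z_{\rm rms}\propto z^{3/2}$ for $\nu=2$. The first exponent equals the excess dimension $3-\nu$ that follows from the argument of~\cite{ACL}, but the two formulas agree only at $\nu=5/3$.

Since $\langle Z\rangle=0$, the defect takes both signs. Where it is negative, $\sigma>d\ge\sigma_*$, so $\sigma$ does fail the triangle inequality.

\section{Covariant construction of the geodesic balls}\label{sec:construction}

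Put $w=\dot t$ and $\xi=\dot x-\beta w$, and let $|\xi|$ be the norm with respect to $\gamma$. A unit-speed spacelike geodesic of Eq.~\eqref{eq:gnc} obeys
\begin{align}
\dot w&=Q(\dot y,\dot y),\label{eq:w}\\
\dot P_a&=\tfrac12\partial_aG(\dot y,\dot y),\qquad P_i=\gamma_{ij}\xi^j,\quad P_t=\dot\rho-Fw-\beta^iP_i,\label{eq:P}\\
1&=2w\dot\rho-Fw^2+|\xi|^2 .\label{eq:norm}
\end{align}
If it has length $L$ and both ends on $S$, then $w(s_*)=0$ for some $s_*\in(0,L)$. Our estimates all start from this turning point, where $|\xi|=1$.

Long geodesics that follow the horizon at a fixed slope are analogous to the extremal surfaces of the entanglement membrane~\cite{Mezei}, which was coupled to hydrodynamics in~\cite{MV}. We do not use those results.

\subsection{Geodesics of arbitrary length}

\noindent\textbf{Lemma 1.} \emph{Along a unit-speed spacelike geodesic in $U$ with ends on $S$, we have $|\dot y|\le C$ and $|\xi|=1+O(\rho_0+\delta)$, and $w$ has the sign of $s-s_*$.}

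\medskip\noindent\emph{Proof.} Let $J\ni s_*$ be the largest interval on which $1/2\le|\xi|\le2$. Eq.~\eqref{eq:w} reads
\begin{equation}
\dot w=Q(\xi,\xi)+2Q(n,\xi)\,w+Q(n,n)\,w^2 .\label{eq:riccati}
\end{equation}
For small $\rho_0$, (H1) and (H2) give $Q(\xi,\xi)\ge c$ and $Q(n,n)\le-c$ on $J$. Thus $\dot w>0$ where $w=0$, and $\dot w<0$ where $|w|\ge C$. Following the solution from $s_*$ in either direction, we find that $w$ has the sign of $s-s_*$ and that $|w|\le C$. Consequently $|\dot y|\le C$ and $|\dot P_a|\le C\delta$ on $J$.

On any subinterval of $J$ of length at most $1$, the quantities $P_a$, $\gamma$ and $\beta$ vary by $O(\rho_0+\delta)$, while $F=O(\rho_0)$. Within unit distance of $s_*$ this gives $|\xi|=1+O(\rho_0+\delta)$.

Any other point of $J$ lies in a unit subinterval of $J$. There $\dot\rho=P_t+Fw+\beta^iP_i$ varies by $O(\rho_0+\delta)$, and its mean has modulus at most $2\rho_0$. So $\dot\rho=O(\rho_0+\delta)$, and Eq.~\eqref{eq:norm} again gives $|\xi|=1+O(\rho_0+\delta)$. For small $\rho_0$ and $\delta_0$ the limits defining $J$ are never reached, and $J=[0,L]$. \hfill$\square$
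\medskip

Integrating $|\dot x|\le C$ gives
\begin{equation}
d\le C\sigma\quad\text{at all separations.}\label{eq:lower}
\end{equation}
Every ball therefore has area at most $C\epsilon^2$, which proves Theorem 1(i).

\subsection{The length of a connecting geodesic}

\noindent\textbf{Lemma 2.} \emph{Suppose that $\dot\rho=\alpha(s)\rho+\lambda+O(\eta)$ on $[0,L]$, with $\lambda$ constant and $\rho(0)=\rho(L)=0$. Suppose also that $|\alpha|\le C$, that $\alpha\le-c$ for $s\le s_*-C$, and that $\alpha\ge c$ for $s\ge s_*+C$. Then $\lambda$, $\rho$ and $\dot\rho$ are $O(\eta)$, uniformly in $L$.}

\medskip\noindent\emph{Proof.} The boundary conditions imply $\int_0^L\exp(-\int_0^s\alpha)\,[\lambda+O(\eta)]\,ds=0$. The weight is positive, so $\lambda=O(\eta)$. For $s\le s_*$ integrate the equation from $0$, and for $s\ge s_*$ integrate it from $L$. In both cases the kernel $\exp(\int_{s'}^s\alpha)$ is at most $Ce^{-c|s-s'|}$. Hence $\rho=O(\eta)$, and the equation then bounds $\dot\rho$. \hfill$\square$

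\medskip\noindent\textbf{Lemma 3.} \emph{Let a spacelike geodesic in $U$ of length $L$ join $p$ to $q$, with $\eta=\delta L$ sufficiently small. Then $\rho$ and $\dot\rho$ are $O(\eta)$, both $L$ and $d$ equal $\ell\,[1+O(\eta)]$, and Eq.~\eqref{eq:defect} holds with $L$ in place of $\sigma$.}

\medskip\noindent\emph{Proof.} We use the coordinates normalized at $p$. By Lemma 1 and (H3), the $P_a$ are constant up to $O(\eta)$. Along the curve, $G$ and $Q$ also differ by $O(\eta)$ from their values at $(\rho,y=0)$.

\emph{Step 1: distance from the horizon.} We have $\dot x=e_*+O(\rho_0+\eta)$ for a constant unit vector $e_*$. Define $R_*$ by Eq.~\eqref{eq:R} with $e_*$ in place of $e$. Since $\dot\rho=P_t-G_{tb}\dot y^b$ and $G_{tb}(0,0)=0$,
\begin{equation}
\dot\rho=\alpha\rho+P_t(s_*)+O(\eta),\qquad\alpha=-R_*'(w)+O(\rho_0+\eta),\qquad\dot w=R_*(w)+O(\rho_0+\eta).
\end{equation}
By (H2), the roots $w_-<0<w_+$ of $R_*$ are bounded and bounded away from zero. Put $\Delta=w_+-w_-$. For $0\le w\le w_+-\Delta/4$ we have $\dot w\ge c$. So $w\ge w_+-\Delta/4$ for all $s\ge s_*+C$, and there $-R_*'(w)\ge\kappa\Delta/2$. In the same way, $-R_*'(w)\le-\kappa\Delta/2$ for $s\le s_*-C$. Lemma 2 applies and gives $\rho,\dot\rho=O(\eta)$.

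It follows that $\dot x$ is a constant unit vector up to $O(\eta)$, so $L=\ell[1+O(\eta)]$. From now on we parametrize the geodesic affinely by $s\in[0,\ell]$. Then
\begin{equation}
\dot x=e+O(\eta),\qquad\ddot t=R(\dot t)+O(\eta).\label{eq:approx}
\end{equation}

\emph{Step 2: the time profile.} For $t_\theta=-\theta\,\Theta$ with $\theta$ constant, direct substitution gives
\begin{equation}
\ddot t_\theta-R(\dot t_\theta)=(\theta-1)\big(\chi_e+\kappa\theta\,\dot\Theta^2\big).
\end{equation}
Take $\theta=1+C'\eta$, with $C'$ so large that this exceeds the error in Eq.~\eqref{eq:approx}. At an interior maximum of $t_\theta-t$ the first derivatives would agree, forcing $\ddot t_\theta>\ddot t$, which is impossible. Hence $t_\theta\le t$. The choice $\theta=1-C'\eta$ gives the opposite inequality. Since $|t|\le C\ell$,
\begin{equation}
t(s)=-\Theta(s)+O(\eta\ell).\label{eq:profile}
\end{equation}

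\emph{Step 3: the length.} Write $G(\rho,y)=G(0,y)+2\rho\,Q(\rho,y)+O(\rho^2)$ and use Eq.~\eqref{eq:w}. The normalization of the tangent becomes
\begin{equation}
\frac{L^2}{\ell^2}=2\frac{d}{ds}(\rho w)+|\dot x|^2+(\gamma_{ee}-1)-2\beta^ew+O(\eta^2).
\end{equation}
Here $|\dot x|$ is the Euclidean norm, and $\gamma_{ee}=\gamma_{ij}e^ie^j$ and $\beta^e=\beta\cdot e$ are evaluated on $H$. We may evaluate them at $(t(s),se)$, because $x(s)-se=O(\eta\ell)$ and $\delta\eta\ell=O(\eta^2)$.

The total derivative integrates to zero. Also $\int|\dot x|^2ds=\ell+\int|\dot x-e|^2ds=\ell+O(\eta^2\ell)$. Taking a square root, we obtain
\begin{equation}
L=\ell+\int\omega+O(\eta^2\ell),\qquad\omega=\tfrac12(\gamma_{ee}-1)\,ds-\beta^e\,dt,
\end{equation}
where the integral is along the curve $t=t(s)$ in the $(t,s)$ plane.

A minimizing geodesic of $(S,\gamma)$ also has momentum constant up to $O(\eta)$, and hence velocity $e+O(\eta)$. The same calculation gives $d=\ell+\int\omega+O(\eta^2\ell)$, now along $t=0$. By Green's theorem,
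\begin{equation}
d-L=\int_0^\ell ds\int_{t(s)}^0dt\,\big(\tfrac12\partial_t\gamma_{ee}+\partial_s\beta^e\big)+O(\eta^2\ell).
\end{equation}
The integrand is $O(\delta)$ and equals $K_{ij}e^ie^j+O(\delta\eta)$. By Eq.~\eqref{eq:profile}, replacing $t(s)$ with $-\Theta(s)$ costs $O(\delta\eta\ell^2)=O(\delta^2\ell^3)$. \hfill$\square$

\subsection{Existence of a connecting geodesic}

Deform the metric through $G^\tau(\rho,y)=G(\rho,\tau y)$, $0\le\tau\le1$. The hypotheses hold uniformly in $\tau$, and Lemmas 1 and 3 did not use periodicity. Let $\Omega$ be the open set of pairs $(\tau,Y)$, with $Y$ a spacelike vector at $p$ of length between $\ell/2$ and $2\ell$, such that $\exp^\tau_p(sY)$ lies in the interior of $U$ for $0\le s\le1$.

For small $\eta_0$, the lemmas show that each solution of $\exp_p^\tau Y=q$ in $\Omega$ has bounded $Y$, satisfies $|\rho|\le\rho_0/2$, and has length between $2\ell/3$ and $3\ell/2$. The solutions thus form a compact subset of $\Omega$. By homotopy invariance~\cite{Deimling}, the Brouwer degree of $\exp_p^\tau$ at $q$ is independent of $\tau$.

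At $\tau=0$, Lemma 3 applies with $\delta=0$. The only possible solution is then $\rho=0$, $x=se$, $t=-\Theta(s)$, and this curve does satisfy the geodesic equations. To see that it is non-degenerate, consider a Jacobi field $(\hat\rho,\hat x,\hat t)$ that vanishes at both ends. The variations $\hat P_a$ are constant, and we have three linear equations in turn:
\begin{itemize}
\item $\dot{\hat\rho}=\alpha\hat\rho+\hat P_t$, which forces $\hat P_t=0$ and $\hat\rho=0$;
\item $\dot{\hat x}{}^i=\hat P_i$, which forces $\hat x=0$;
\item $\ddot{\hat t}=R'(w)\,\dot{\hat t}$, so that $\dot{\hat t}$ cannot change sign and $\hat t=0$.
\end{itemize}
The degree is therefore $\pm1$, and a solution exists at $\tau=1$.

Only geodesics of length at most $2\ell$ can contribute to the infimum $\sigma$, and Lemma 3 applies to all of them. This proves Theorem 2.

\subsection{Counting the balls}

Theorem 2 and Lemma 3 show that, for $\delta\epsilon\le\eta_0$ with $\eta_0$ reduced if necessary, a ball of radius $\epsilon$ lies between the concentric intrinsic balls of radii $(1\pm C\delta\epsilon)\epsilon$.

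Divide $S$ into at least $4\times4$ coordinate squares, with side $a$ comparable to $\min\{\sqrt{\epsilon/\delta},L_{\rm box}\}$. Put
\begin{equation}
\zeta=\delta a+\epsilon/a=O\big(\sqrt{\delta\epsilon}+\epsilon/L_{\rm box}\big).
\end{equation}
Within distance $C\epsilon$ of each square, $\gamma$ is constant up to a factor $1+O(\zeta)$. In this constant metric the square is a parallelogram, and the balls lie between discs of radii $(1\pm C\zeta)\epsilon$. Covering each parallelogram with a hexagonal lattice of discs gives the upper bound in Eq.~\eqref{eq:count}.

For the lower bound, remove a margin of width $C\epsilon$ from each square, so that no ball meets two of the reduced squares. This removes a fraction $O(\zeta)$ of the area. We then use Fejes T\'oth's form of Kershner's theorem~\cite{Kershner,FT}: a convex polygon with at most six sides and area $A'$ cannot be covered by fewer than $2A'/(3\sqrt3\,\epsilon'^2)$ discs of radius $\epsilon'$. Summing over the squares proves Theorem 1(ii).

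For part (iii), Eq.~\eqref{eq:lower} and the triangle inequality for $d$ give $\sigma_*\ge cd$. Subdividing a minimizing curve in $S$ ever more finely, and applying Theorem 2 to each piece, gives $\sigma_*\le d$.

Some restriction on $\delta\epsilon$ in part (ii) is necessary. Consider a homogeneous horizon with $\beta=0$ whose scale factor equals $1$ at $t=0$ and is at most $1/2$ for $t\le-C/\delta$. Then $P_i$ is exactly conserved, so the bound on $|\xi|$ in Lemma 1 prevents a connecting geodesic in $U$ from reaching $t=-C/\delta$. On the other hand, Eq.~\eqref{eq:riccati} gives $|w|\ge c$ outside a bounded neighborhood of $s_*$. Hence $L=O(1/\delta)$, and the balls stop growing at that scale. This is why we use $\sigma_*$ for the two-sided statement at larger scales.

\subsection{Removing the collar}

We prove Theorem 3 by a maximum principle, in the spirit of the barrier arguments of~\cite{EW}. In this subsection let $\eta=\mu+\delta+\delta L$, $W=r\dot t$, $X=r\dot x$ and $P=(P_1,P_2)$. Combining $2\dot t\dot r=1-G(\dot y,\dot y)$ with Eqs.~\eqref{eq:w} and~\eqref{eq:nearrest} gives
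\begin{align}
\dot W&=\tfrac12(1+|X|^2)-(\tfrac12+r^{-3})W^2+O(\mu)(W^2+|X|^2),\label{eq:W}\\
P&=rX+O(\mu r)(|W|+|X|),\qquad\dot P_a=O(\delta)(W^2+|X|^2).
\end{align}
Let $r_*=r(s_*)$, so that $|P(s_*)|=r_*[1+O(\mu)]$. Let $I$ be the connected component of $\{s:r(s)\ge r_*/4\}$ containing $s_*$.

As long as $|P|\le2r_*$ in $I$, we have $|X|\le9+C\mu|W|$. Eq.~\eqref{eq:W} then bounds $|W|$ as in Lemma 1, and so $|\dot P_a|\le C\delta$. By continuity, $W$ and $X$ are bounded and $|P|=r_*[1+O(\eta)]$ on all of $I$.

Suppose that the maximum of $r$ on $I$ exceeds $2$. It is attained in the interior, since $r$ equals $1$ or $r_*/4$ at the ends of $I$. At the maximum $r\ge r_*$, so $|X|\le1+O(\eta)$. There we also have $\dot r=0$, so that
\begin{equation}
|X|^2-(1-r^{-3})W^2=1+O(\mu).
\end{equation}
It follows that $W^2=O(\eta)$ and $|X|^2=1+O(\eta)$, and Eq.~\eqref{eq:w} gives $\ddot t=[1+O(\eta)]/r$. Differentiating $P_a$ at this point gives $G_{ib}\ddot y^b=O(\delta)$ and $\ddot r+G_{tb}\ddot y^b=O(\delta)$. The first relation implies $\ddot x=O(\eta/r)$. The second then implies
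\begin{equation}
\ddot r=r\,[1-r^{-3}+O(\eta)]>0,
\end{equation}
which is impossible at a maximum. Hence $r\le2$ on $I$. In particular $r_*/4\le1/2$, so $I=[0,L]$.

The definition of $P_t$ now gives $\dot\rho=\alpha\rho+P_t(s_*)+O(\eta)$, with $\alpha=(r+1+r^{-1})\,\dot t$. By Eq.~\eqref{eq:W}, $\dot W\ge1/4$ whenever $|W|\le c$. So $\alpha$ has the signs and bounds required in Lemma 2, and $\rho=O(\eta)$. For small $\eta$ the geodesic lies in $U$, which proves Theorem 3.

\section{Conclusions}

We evaluated the covariant fractal dimension proposed in~\cite{WS} and found $D=2$, with the finite-range errors given in Eqs.~\eqref{eq:Dsharp} and~\eqref{eq:Dupper}. The coefficient in the ball count is fixed by the ordinary horizon area. The values near $2.6$ in~\cite{WS,DTZ} remain valid as scaling exponents of particular fields, but under our hypotheses they are not covering dimensions of the horizon.

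It was also speculated in~\cite{WS} that the whole horizon has one more dimension than its sections. If distances on $H$ are measured by lengths of curves in $H$, this does not happen. The generators have zero length, so any cover of $S$ by intrinsic balls also covers $H$, and at most $CA/\epsilon^2$ balls are needed for $\epsilon\le L_{\rm box}$.

The turbulence is nevertheless recorded in the distances between horizon points. The defect $d-\sigma$ is a scalar function of two points, and in the incompressible limit it determines all longitudinal structure functions. Measuring it requires only one geodesic in the spacetime and one in $S$ for each pair of points, which is much less work than finding a minimal cover.

Our results have limits. We assumed (H1)--(H3) and did not derive them from initial data. We did not optimize the constants, so we do not claim that any particular published simulation lies within our thresholds. Geodesics leaving the collar were excluded only for slow flows, for lengths small compared with $1/\delta$, and in the region $r\ge1/2$. Flows faster than $\sqrt{2/3}$ relative to the slicing, and shocks of thermal width, lie outside our hypotheses.

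\end{document}
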